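\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newcommand{\NNG}{\mathcal{PC}_{\geq0}}
\newcommand{\MM}{\mathcal{M}_{\geq0}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large faces in $4$-regular planar graphs]{A short proof for the number of large faces in $4$-regular planar graphs with non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akama, Hua, Su and Wang showed that an infinite $4$-regular planar graph with non-negative combinatorial curvature has at most one face of degree at least $8$. We give a short proof, based on a single discharging rule: every vertex off these faces spreads its curvature evenly over the triangles containing it. The rule works however close two such faces may be, so the long case analysis that separates their neighborhoods is not needed.
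\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Combinatorial curvature plays for planar graphs the role that Gaussian curvature plays for surfaces. For the restrictions that positive or non-negative curvature puts on a graph, see e.g.\ \cite{Stone,Higuchi,DM,CC,HJL,HS}.

Let $G=(V,E,F)$ be a connected, locally finite, simple graph embedded in $\mathbb S^2$ (if finite) or $\mathbb R^2$ (if infinite), where $F$ is the set of closed faces. As in \cite{AHSW}, a \emph{planar graph} will always be a \emph{tessellation}, which means that
\begin{enumerate}[(i)]
\item each face is a closed disk bounded by finitely many edges;
\item each edge lies on exactly two faces;
\item two distinct faces that meet do so in one vertex or in one edge.
\end{enumerate}
The degrees $|x|$ of vertices and $|\sigma|$ of faces are assumed to be at least $3$. The \emph{combinatorial curvature} of a vertex $x$ and the total curvature of $G$ are
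\[
\Phi(x)=1-\frac{|x|}{2}+\sum_{\sigma\ni x}\frac1{|\sigma|},
\qquad \Phi(G)=\sum_{x\in V}\Phi(x).
\]
Let $\NNG$ be the class of planar graphs with $\Phi\geq0$ at all vertices. The only result that we use without proof is the following inequality of Cohn-Vossen type, on which \cite{AHSW} also relies.

\begin{theorem}[DeVos and Mohar {\cite[Theorem 1.3]{DM}}]\label{thm:DM}
If $G\in\NNG$ is infinite, then $\Phi(G)\leq1$.
\end{theorem}

To an edge $e$ with ends $x_1,x_2$ and incident faces $\sigma_1,\sigma_2$, Woess \cite{Woess} attached, up to sign, the curvature
\[
\Psi(e)=\frac1{|x_1|}+\frac1{|x_2|}+\frac1{|\sigma_1|}+\frac1{|\sigma_2|}-1.
\]
Akama, Hua, Su and Wang \cite{AHSW} studied the class $\MM$ of planar graphs with $\Psi\geq0$. By passing to medial graphs, they reduced questions on $\MM$ to questions on $4$-regular graphs in $\NNG$. Write $V_k(G)$ and $F_k(G)$ for the numbers of vertices and faces of degree $k$. The purpose of this paper is to give a short proof of their main theorem.

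\begin{theorem}[{\cite[Proposition 1.7 and Theorem 1.9]{AHSW}}]\label{thm:main}
Let $\Gamma\in\NNG$ be infinite and $4$-regular. Then $F_k(\Gamma)=0$ for $k\geq13$, and
\[
\sum_{k=8}^{12}F_k(\Gamma)\leq1 .
\]
\end{theorem}

\begin{remark}
The bound is attained for each $8\leq k\leq12$, see \cite[Remark 1.10]{AHSW}.
\end{remark}

The proof in \cite{AHSW}, the only earlier one known to us, has two stages. The first shows that the $1$-neighborhoods of faces of degree at least $8$ are pairwise disjoint. It fills Section~4 of that paper with a long examination of configurations. The second moves curvature from each neighborhood to its face, and checks in about a dozen further cases that the face ends with at least $1/2$. A last argument rules out equality.

We keep the plan of collecting $1/2$ on each such face and applying Theorem~\ref{thm:DM}. Discharging has been used to count vertices in this subject since \cite{DM}, see also \cite{Oh,Ghidelli,HS}. We make two changes. First, we send curvature through triangles, in shares that never add up to more than the sender has. Neighborhoods are then allowed to overlap, and the first stage disappears. Second, we estimate what is received one square at a time, rather than one vertex at a time. A square meets a face in a vertex or in an edge, so there are only two cases. Some local observations come from \cite{AHSW}, and are proved again here: the material of Sections~\ref{sec:prelim} and~\ref{sec:local}, the use of the far vertex of a square in Lemma~\ref{lem:square}, and the configuration of squares and hexagons that appears in the case of equality.

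As in \cite{AHSW}, the theorem has the following consequence for the curvature of Woess.

\begin{corollary}\label{cor:psi}
If $G\in\MM$ is infinite, then $\sum_{k\geq8}\bigl(V_k(G)+F_k(G)\bigr)\leq1$.
\end{corollary}

In \S\ref{sec:prelim} we fix notation and deduce Corollary~\ref{cor:psi} from Theorem~\ref{thm:main}. In \S\ref{sec:local} we describe the faces that touch a large face. In \S\ref{sec:discharge} we give the discharging rule and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $\partial\sigma$ for the set of vertices of a face $\sigma$. Faces of degree $3$ and $4$ are called triangles and squares, and both are called \emph{small}. A face of degree at least $8$ is \emph{large}.

In a $4$-regular planar graph each vertex $x$ lies on four faces, which are distinct by (i) and are cyclically ordered around $x$. Two of them are \emph{consecutive at $x$} if they share an edge at $x$, and \emph{opposite at $x$} otherwise. It is convenient to rescale the curvature:
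\begin{equation}\label{eq:kappa}
\kappa(x):=12\,\Phi(x)=\sum_{\sigma\ni x}w(\sigma),
\qquad\text{where}\quad w(\sigma):=\frac{12}{|\sigma|}-3 .
\end{equation}
We call $w(\sigma)$ the \emph{weight} of $\sigma$. Its values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|cccccc|}
\hline
|\sigma| & 3&4&5&6&7&\geq8\\ \hline
w(\sigma)& 1&0&-\frac35&-1&-\frac97&\leq-\frac32\\ \hline
\end{array}
\]

The \emph{medial graph} $\hat G$ of a planar graph $G$ has a vertex $m(e)$ in the middle of each edge $e$ of $G$. For each pair $(x,\sigma)$ with $x\in\partial\sigma$ it has an edge, drawn in $\sigma$, joining the midpoints of the two edges of $\sigma$ at $x$. Its faces are a disk $\Sigma_x$ of degree $|x|$ around each vertex $x$, and a disk $\Sigma_\sigma$ of degree $|\sigma|$ inside each face $\sigma$. The next statement is needed only for Corollary~\ref{cor:psi}.

\begin{prop}\label{prop:medial}
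$\hat G$ is a $4$-regular tessellation, and $\Phi(m(e))=\Psi(e)$ for all edges $e$ of $G$.
\end{prop}

\begin{proof}
Two edges of $G$ have at most one common vertex and at most one common face, so $\hat G$ is simple. Property (i) holds by construction. The edge given by $(x,\sigma)$ lies on $\Sigma_x$ and $\Sigma_\sigma$ only, which is (ii). The faces $\Sigma_x$ and $\Sigma_\sigma$ meet only if $x\in\partial\sigma$, and then exactly in that edge. Two faces $\Sigma_x,\Sigma_y$, or two faces $\Sigma_\sigma,\Sigma_\tau$, can meet only in the midpoint of an edge common to $x,y$, or to $\sigma,\tau$. There is at most one such edge, so (iii) holds. Finally, the faces at $m(e)$ are $\Sigma_{x_1},\Sigma_{\sigma_1},\Sigma_{x_2},\Sigma_{\sigma_2}$, which gives the degree and the curvature of $m(e)$.
\end{proof}

Since $F_k(\hat G)=V_k(G)+F_k(G)$, Corollary~\ref{cor:psi} is Theorem~\ref{thm:main} for $\Gamma=\hat G$.

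\section{The local structure of large faces}\label{sec:local}

From now on $\Gamma=(V,E,F)\in\NNG$ is $4$-regular, and $W$ is the set of vertices that lie on a large face. For a large face $\sigma$, let $q(\sigma)$ be the number of its vertices that lie on a square.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a large face. At each vertex of $\sigma$ the other three faces are small, and at most one of them is a square. Moreover,
\begin{equation}\label{eq:own}
\sum_{z\in\partial\sigma}\kappa(z)=12-q(\sigma),
\end{equation}
and $|\sigma|\leq12$ if $q(\sigma)>0$.
\end{lemma}

\begin{proof}
Let $z\in\partial\sigma$. As $\kappa(z)\geq0$, the other three faces at $z$ have total weight at least $3/2$. So two of them are triangles, and the third has weight at least $-1/2$ and is small. Thus $\kappa(z)=12/|\sigma|-1$ if $z$ lies on a square, and $\kappa(z)=12/|\sigma|$ otherwise. The remaining assertions follow.
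\end{proof}

In particular, distinct large faces are disjoint, and a vertex that lies on a hexagon or on two squares is not in $W$.

Let $\tau$ be a triangle that shares an edge with a large face $\sigma$. We call the third vertex $x$ of $\tau$ its \emph{apex}, and the face opposite to $\tau$ at $x$ its \emph{outer face}. By (iii), $x\notin\partial\sigma$. The two faces consecutive to $\tau$ at $x$ each contain a vertex of $\sigma$, so Lemma~\ref{lem:local} gives:
\begin{equation}\label{eq:apex}
\text{all faces at an apex are small, except possibly the outer face.}
\end{equation}

\begin{prop}\label{prop:13}
If $\Gamma$ is infinite, then it has no face of degree at least $13$.
\end{prop}

\begin{proof}
Suppose $|\sigma|\geq13$. Then $q(\sigma)=0$, so all other faces meeting $\sigma$ are triangles, and $\kappa$ has sum $12$ over $\partial\sigma$. An apex $x\notin\partial\sigma$ lies on three of these triangles, whence $\kappa(x)>0$. So $\Phi(\Gamma)>1$, contrary to Theorem~\ref{thm:DM}.
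\end{proof}

\section{The discharging rule and the proof of Theorem~\ref{thm:main}}\label{sec:discharge}

Let $t(x)$ be the number of triangles at a vertex $x$, and put
\[
\rho(x)=\begin{cases}\kappa(x)/t(x),& x\notin W\text{ and }t(x)>0,\\ 0,&\text{otherwise.}\end{cases}
\]

\noindent\textbf{Rule.} \emph{For each triangle at $x$, the vertex $x$ sends $\rho(x)/2$ to each of the other two vertices of that triangle.}
\medskip

All transfers are made simultaneously, and $\wt\kappa$ denotes the resulting charge. A vertex $x$ sends $t(x)\rho(x)\leq\kappa(x)$ in total, and vertices of $W$ send nothing. Hence
\begin{equation}\label{eq:total}
\wt\kappa\geq0,\qquad \sum_{x\in V}\wt\kappa(x)=12\,\Phi(\Gamma),
\end{equation}
and every vertex that receives a positive amount has $\wt\kappa>0$. If $x$ is the apex of a triangle with outer face $\eta$, then \eqref{eq:kappa} and \eqref{eq:apex} give
\begin{equation}\label{eq:rho}
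\rho(x)=1\ \text{ if $\eta$ is small},\qquad
\rho(x)=1+\frac{w(\eta)}{t(x)}\ \text{ if }5\leq|\eta|\leq7 .
\end{equation}

\begin{theorem}\label{thm:six}
Every large face $\sigma$ satisfies $\sum_{z\in\partial\sigma}\wt\kappa(z)\geq6$. If equality holds, then some vertex outside $W$ receives a positive amount.
\end{theorem}

By \eqref{eq:own}, each vertex of $\sigma$ on a square lowers the initial charge of $\partial\sigma$ by $1$. We show that half of this loss is recovered. Let $Q$ be a square meeting $\sigma$. By (iii), $Q\cap\sigma$ is a vertex or an edge. The two edges of $\sigma$ that come just before and just after $Q\cap\sigma$ lie on triangles $\tau$ and $\tau'$, by Lemma~\ref{lem:local}. We say that these triangles \emph{flank} $Q$, and we denote their apexes by $x,x'$ and their outer faces by $\eta,\eta'$, see Figure~\ref{fig:squares}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95,font=\small]
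\draw[thick] (-2.4,0)--(2.4,0);
\draw (-2,0)--(-1,1)--(0,0)--(1,1)--(2,0);
\draw (-1.7,1.7)--(-1,1)--(0,2)--(1,1)--(1.7,1.7);
\draw (-.6,2.6)--(0,2)--(.6,2.6);
\node at (0,-.25){$z$};   \node at (-1.6,-.4){$\sigma$};
\node at (-1.3,1){$x$};   \node at (1.35,1.05){$x'$};
\node at (0,2.35){$y$};   \node at (0,1){$Q$};
\node at (-1,.35){$\tau$};\node at (1,.4){$\tau'$};
\node at (-1,1.9){$\eta$};\node at (1,1.95){$\eta'$};
\begin{scope}[xshift=6.3cm]
\draw[thick] (-2.7,0)--(2.7,0);
\draw (-.6,0)--(-.6,1.2)--(.6,1.2)--(.6,0);
\draw (-2.3,0)--(-1.8,1.1)--(-.6,0) (-2.4,1.7)--(-1.8,1.1)--(-.6,1.2);
\draw (2.3,0)--(1.8,1.1)--(.6,0) (2.4,1.7)--(1.8,1.1)--(.6,1.2);
\draw[dashed] (-.6,1.2)--(0,2.2)--(.6,1.2) (-.5,2.7)--(0,2.2)--(.5,2.7);
\node at (-.6,-.25){$z$}; \node at (.6,-.22){$z'$};
\node at (-1.9,-.4){$\sigma$};
\node at (-2.1,1.05){$x$};\node at (2.15,1.1){$x'$};
\node at (-.75,1.4){$a$}; \node at (.8,1.45){$a'$};
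\node at (0,2.5){$v$};    \node at (0,.6){$Q$};
\node at (0,1.55){$f$};
\node at (-1,.8){$\omega$};\node at (1,.85){$\omega'$};
\node at (-1.6,.35){$\tau$};\node at (1.6,.4){$\tau'$};
\node at (-1.3,2){$\eta$};\node at (1.3,2.05){$\eta'$};
\end{scope}
\end{tikzpicture}
\caption{The two cases of Lemma~\ref{lem:square}. The dashed part is drawn for a triangle $f$. The proofs use only the cyclic order of the faces at each vertex, and do not assume that distant parts of a picture are distinct.}
\label{fig:squares}
\end{figure}

\begin{lemma}\label{lem:square}
Let $m\in\{1,2\}$ be the number of vertices of $Q\cap\sigma$. Together these vertices receive at least $\frac m2\bigl(\rho(x)+\rho(x')\bigr)$, and
\[
\rho(x)+\rho(x')\geq1 .
\]
If $m=1$, then $\eta$ or $\eta'$ is small.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $Q\cap\sigma$ is a vertex $z$. The faces at $z$ are $\sigma,\tau,Q,\tau'$ in cyclic order, so $Q=zxyx'$ for some vertex $y$. The vertex $z$ receives $\rho(x)/2$ through $\tau$ and $\rho(x')/2$ through $\tau'$.

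The faces $\eta$ and $\eta'$ contain the edges $xy$ and $x'y$, so they are the two faces consecutive to $Q$ at $y$. The fourth face at $y$ has weight at most $1$. Hence $\kappa(y)\geq0$ gives $w(\eta)+w(\eta')\geq-1$. Since faces that are not small have weight at most $-3/5$, one of $\eta,\eta'$ is small. By \eqref{eq:rho}, $\rho(x)=1$ or $\rho(x')=1$.

\smallskip
\textbf{Case 2.} $Q\cap\sigma$ is an edge $zz'$. Write $Q=zaa'z'$, where $z\in\partial\tau$ and $z'\in\partial\tau'$. The faces at $z$ are $\sigma,Q,\omega,\tau$ in cyclic order, where $\omega=zax$ is a triangle by Lemma~\ref{lem:local}. So $t(x)\geq2$, and $z$ receives $\rho(x)/2$ through each of $\tau$ and $\omega$. Likewise $\omega'=z'a'x'$ is a triangle, $t(x')\geq2$, and $z'$ receives $\rho(x')$ through $\tau'$ and $\omega'$ together.

Let $f$ be the face other than $Q$ on the edge $aa'$. In cyclic order, the faces at $a$ are $Q,\omega,\eta,f$ and those at $a'$ are $Q,\omega',\eta',f$. We claim that
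\begin{equation}\label{eq:two}
w(\eta)+w(\eta')\geq-2 .
\end{equation}
If $f$ is not a triangle, then $\kappa(a)\geq0$ and $\kappa(a')\geq0$ give $w(\eta)\geq-1$ and $w(\eta')\geq-1$. If $f$ is a triangle $aa'v$, then $\eta$ and $\eta'$ are the two faces consecutive to $f$ at $v$, and \eqref{eq:two} follows from $\kappa(v)\geq0$.

If $\eta$ or $\eta'$ is small, then \eqref{eq:rho} finishes the proof. Otherwise both weights are at most $-3/5$. By \eqref{eq:two} both are then at least $-7/5$, so neither face is large. Now \eqref{eq:rho} and \eqref{eq:two} give
\[
\rho(x)+\rho(x')\geq2+\frac{w(\eta)+w(\eta')}{2}\geq1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
No vertex of $\sigma$ lies on two squares, so we may add the estimates of Lemma~\ref{lem:square} over all squares meeting $\sigma$. Together with Lemma~\ref{lem:local}, which also shows that $q(\sigma)\leq12$, this yields
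\[
\sum_{z\in\partial\sigma}\wt\kappa(z)\geq12-q(\sigma)+\frac{q(\sigma)}2\geq6 .
\]

Suppose that the sum equals $6$. Then $q(\sigma)=|\sigma|=12$, and
\begin{equation}\label{eq:tight}
\rho(x)+\rho(x')=1\quad\text{for every square meeting }\sigma .
\end{equation}
Suppose also, for a contradiction, that no vertex outside $W$ receives a positive amount. In other words,
\begin{equation}\label{eq:nowaste}
\begin{gathered}
\text{if a triangle has a vertex with $\rho>0$,}\\
\text{then its other two vertices lie in $W$.}
\end{gathered}
\end{equation}

\textbf{Case 1.} Some square shares an edge with $\sigma$. We use the notation of Case~2 of Lemma~\ref{lem:square}. By \eqref{eq:tight} we may assume that $\rho(x)>0$. Then $x\notin W$, so $\eta$ is not large, while $a\in W$ by \eqref{eq:nowaste}. The large face at $a$ must therefore be $f$. Since $\eta$ and $\eta'$ meet $f$, both are small by Lemma~\ref{lem:local}. Thus $\rho(x)+\rho(x')=2$, contrary to \eqref{eq:tight}.

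\smallskip
\textbf{Case 2.} No square shares an edge with $\sigma$. Then the edges of $\sigma$ lie, in cyclic order, on triangles $\tau_i$, $i\in\mathbb Z/12\mathbb Z$, with apexes $x_i$ and outer faces $\eta_i$. The triangles $\tau_i$ and $\tau_{i+1}$ flank a square $Q_i$. Let $y_i$ be the vertex of $Q_i$ other than $x_i$, $x_{i+1}$ and its vertex on $\sigma$, see Figure~\ref{fig:equality}. As $x_i$ lies on the two squares $Q_{i-1}$ and $Q_i$, we have $x_i\notin W$ and $\kappa(x_i)=1+w(\eta_i)$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95,font=\small]
\draw[thick] (-3.4,0)--(3.4,0);
\draw (-3,0)--(-2,1)--(-1,0)--(0,1)--(1,0)--(2,1)--(3,0);
\draw (-2.8,1.8)--(-2,1)--(-1,2)--(0,1)--(1,2)--(2,1)--(2.8,1.8);
\draw (-1,2)--(0,3)--(1,2);
\draw (-1,2)--(-1.4,3)--(1.4,3)--(1,2);
\draw (-2.1,3.2)--(-1.4,3) (2.1,3.2)--(1.4,3);
\draw (-1.4,3)--(-1.4,3.5) (1.4,3)--(1.4,3.5);
\node at (0,-.35){$\sigma$};
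\node at (-2,.35){$\tau_0$};\node at (0,.35){$\tau_1$};\node at (2,.35){$\tau_2$};
\node at (-2,1.4){$x_0$};\node at (0,1.4){$x_1$};\node at (2,1.4){$x_2$};
\node at (-1,1){$Q_0$};\node at (1,1){$Q_1$};
\node at (-1.35,2.05){$y_0$};\node at (1.35,2.05){$y_1$};
\node at (-2.2,2.3){$\eta_0$};\node at (0,2.05){$\eta_1$};\node at (2.2,2.3){$\eta_2$};
\node at (0,2.68){$p$};\node at (-1.55,2.8){$u$};\node at (0,3.35){$g$};
\end{tikzpicture}
\caption{The case of equality. The faces $\eta_0$ and $\eta_2$ are hexagons.}
\label{fig:equality}
\end{figure}

By Lemma~\ref{lem:square} some outer face is small, say $\eta_1$. Then $\rho(x_1)=1$, and \eqref{eq:tight} gives $\rho(x_0)=\rho(x_2)=0$. So $\eta_0$ and $\eta_2$ are hexagons, and in particular $y_0\notin W$. By \eqref{eq:nowaste}, the face $\eta_1$, which contains $x_1$ and $y_0$, is not a triangle. Hence it is a square $y_0x_1y_1p$.

The faces $\eta_0,Q_0,\eta_1$ at $y_0$ have total weight $-1$. So the fourth face at $y_0$ is a triangle $y_0pu$, with $u\in\partial\eta_0$. The same argument applies at $y_1$. Thus both faces consecutive to $\eta_1$ at $p$ are triangles, and the face $g$ opposite to $\eta_1$ at $p$ contains $u$. Since $u$ lies on a hexagon, $g$ is not large. It follows that $p\notin W$ and
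\[
\kappa(p)=2+w(g)\geq2-\tfrac97>0 .
\]
So $\rho(p)>0$, and the triangle $y_0pu$ contradicts \eqref{eq:nowaste}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:13}. Suppose that $\sigma_1$ and $\sigma_2$ are distinct large faces. They are disjoint by Lemma~\ref{lem:local}. Hence Theorem~\ref{thm:DM}, \eqref{eq:total} and Theorem~\ref{thm:six} give
\[
12\geq\sum_{x\in V}\wt\kappa(x)\geq\sum_{z\in\partial\sigma_1}\wt\kappa(z)+\sum_{z\in\partial\sigma_2}\wt\kappa(z)\geq6+6 .
\]
So the sum over $\partial\sigma_1$ equals $6$, and $\wt\kappa$ vanishes outside $W$. This contradicts the second assertion of Theorem~\ref{thm:six}.
\end{proof}

\end{document}
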